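\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumitem,natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ef}{\EE^{\mathrm{for}}}
\newcommand{\Eb}{\EE^{\mathrm{back}}}

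\title{Exact simulation of sup-normalized Brown--Resnick spectral processes\\
from polylogarithmically many Gaussian vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sup-normalized spectral process is the building block of both max-stable and
Pareto processes. For a Brown--Resnick model on $N$ sites with extremal coefficient
$\theta$, the standard exact method spends $N/\theta$ Gaussian vectors on one sample
of it, and it has been open how far this cost can be reduced. We show that
$O(\log^7N)$ Gaussian vectors suffice, uniformly over all variograms and all
configurations of sites. The remaining work is nearly quadratic in $N$. It is nearly
linear for stationary models on regular grids, and for arbitrary models once a table
of $N$ numbers has been computed. With this table, every Brown--Resnick max-stable
process can be simulated exactly from $O(\theta\log^7N)$ Gaussian vectors.
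\end{abstract}

\section{Introduction}\label{sec:intro}

Floods, storms and heat waves affect whole regions at once, and a fitted spatial model
rarely yields the probability of such an event other than by simulation. Extreme value
theory offers two types of models. Max-stable processes describe pointwise maxima over
long periods \citep{dh84}. Pareto processes describe single episodes in which a risk
functional, most often the spatial maximum, exceeds a high threshold
\citep{fdh14,dr15}.

Both are built from a spectral process $V$. The most widely used choice on a set of
sites $K=\{x_1,\dots,x_N\}$ is that of the \emph{Brown--Resnick} model
\citep{ksdh09},
\[
V_j=\exp\big(W_j-\tfrac12\Var\,W_j\big),\qquad j=1,\dots,N,
\]
where $W$ is a centered Gaussian vector with \emph{variogram}
$\gamma_{jk}=\EE(W_j-W_k)^2$. As $\gamma$ is arbitrary, this covers all
H\"usler--Reiss distributions. The max-stable process is the componentwise maximum
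\begin{equation}\label{eq:Z}
Z=\max_{i\ge1}\,\Gamma_i^{-1}V^{[i]},
\end{equation}
where $\Gamma_1<\Gamma_2<\dots$ form a unit rate Poisson process and the $V^{[i]}$
are independent copies of $V$, independent of the $\Gamma_i$. For $r\in[1,\infty]$,
the \emph{spectral measure} with respect to the $\ell_r$-norm and its total mass are
\begin{equation}\label{eq:S}
S_r(A)=\EE\big[\|V\|_r\,\one\{V/\|V\|_r\in A\}\big],\qquad
\theta_r=\EE\|V\|_r\in[1,N].
\end{equation}
If $Y\sim S_r/\theta_r$, then $\theta_rY$ may replace $V$ in \eqref{eq:Z}, and the
product of $Y$ with an independent standard Pareto variable is the Pareto process for
the risk functional $\|\cdot\|_r$. The main case is $r=\infty$. Here
$\theta=\theta_\infty$ is the \emph{extremal coefficient} and $\theta Y$ is the
\emph{sup-normalized spectral process} of \citet{osz18}.

Sampling from $S_\infty/\theta$ has been a persistent obstacle. \citet{lbdm19} ask how
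the cost of an exact sample compares with the cost of simulating $W$. In their
comparison of the available algorithms, \citet{os22} trace the poor performance of the
sup-normalized approach to this one step, and single it out as a research problem that
also matters for threshold-based inference. We show that a polylogarithmic number of
copies of $W$ is always enough. No smoothness, stationarity, decay of dependence or
bound on the size of the domain is required.

Section~\ref{sec:survey} reviews earlier work and Section~\ref{sec:results} states the
results. The algorithm is developed in Section~\ref{sec:algorithm}, and its accuracy
and efficiency are established in Section~\ref{sec:properties}.
Section~\ref{sec:discussion} discusses limitations. Proofs are collected in the
appendices.

\paragraph{Cost model.} We assume $N\ge3$ and write $\Lambda=\log N>1$. An algorithm
may request independent copies of $W$, which we call \emph{Gaussian vectors}. How they
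are generated is irrelevant. All other work is counted in \emph{operations}: an
arithmetic operation or comparison of real numbers, an exponential or logarithm, a
uniform random number, or the evaluation of one entry $\gamma_{jk}$. Costs are
expected costs. The constants in $O(\cdot)$ are universal, and those in $O_d(\cdot)$
depend on $d$ only.

\section{A survey of earlier approaches}\label{sec:survey}

\paragraph{Spectral processes.} One Gaussian vector gives an exact sample from
$S_1/\theta_1$ \citep{dm15}. \citet{dfd18} use such samples as proposals for
$S_\infty/\theta$, which takes $N/\theta$ proposals on average. \citet{oss19} raise
the acceptance rate by optimizing over Gaussian mixtures with inflated covariance.
They also improve the approximate Markov chain method of \citet{osz18}. We know of no
bound of polylogarithmic order for either method. \citet{hd19} first draw the site of
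the maximum and then a truncated Gaussian vector. This involves normal distribution
functions in dimension $N-1$ and is feasible for moderate $N$ only.

\paragraph{Max-stable processes.} If a spectral process is bounded by $\tau$, the
maximum in \eqref{eq:Z} can be stopped as soon as $\tau/\Gamma_{i+1}$ falls below the
smallest component of the running maximum. This \emph{threshold stopping} algorithm
\citep{schlather02} is exact, and it uses on average
\begin{equation}\label{eq:stopping}
\tau\,\EE\big\{1/\min\nolimits_jZ_j\big\}
\end{equation}
spectral functions \citep[Section~5.1]{os22}. The extremal functions algorithm of
\citet{deo16} needs $N$ Gaussian vectors for every variogram. The record breaking
algorithm of \citet{lbdm19} needs $o(N^\varepsilon)$ for each $\varepsilon>0$, but
this bound concerns a fixed Gaussian field on a fixed compact set and is not uniform
in the model. Table~\ref{table} gives an overview.

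\begin{table}[t]
\centering\small
\caption{Expected number of Gaussian vectors for one exact sample on $N$ sites.}
\label{table}
\medskip
\begin{tabular}{lcc}
\toprule
Method & Sample from $S_\infty/\theta$ & Sample of $Z$\\
\midrule
Sum-normalization \citep{dm15} & -- & $N\,\EE\{1/\min_jZ_j\}$\\
Extremal functions \citep{deo16} & -- & $N$\\
Rejection sampling \citep{dfd18} & $N/\theta$ & $N\,\EE\{1/\min_jZ_j\}$\\
Record breakers \citep{lbdm19} & -- & $o(N^\varepsilon)$, fixed domain\\
\midrule
This article, without set-up & $O(\log^7N)$ & --\\
This article, given a good table & $O(\log^6N)$ & $O(\theta\log^7N)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Tools from other fields.} We use annealed importance sampling and its path
identity \citep{jarzynski97,crooks00,neal01}. Backward annealing runs from a given
point appear in \citet{bgs15}, and complexity bounds for annealing in \citet{gtc25}.
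Our Markov kernel is a version of the proximal sampler, whose Wasserstein contraction
is known \citep{lst21,ccsw22}. For a Gaussian measure tilted by a convex Lipschitz
potential, \citet{gll22} give an approximate sampler with nearly dimension-free query
complexity. Without convexity, exact sampling from function values has query
complexity of order $Le^{L^2/8}$ in the Lipschitz constant $L$ \citep{vn26}, which is
too large for our purpose. The way in which we remove the bias follows the perfect
sampler of \citet{ldl14} for Markov chains with an atom. A device similar to our
re-estimation of weights within each coin flip is used by \citet{dhkn17}.

The new ingredients are a decomposition of $S_r$ into log-concave pieces whose
Lipschitz constants are polylogarithmic for every variogram
(Proposition~\ref{prop:cells}), and a lower bound for backward annealing that holds
from every starting point in an explicit set (Proposition~\ref{prop:annealing}). The
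latter makes exact sampling possible.

\section{Main results}\label{sec:results}

Our first result needs no precomputation.

\begin{theorem}\label{thm:general}
For every variogram on $N$ sites and every $r\in[1,\infty]$, an exact sample from
$S_r/\theta_r$ can be generated with $O(\Lambda^7)$ Gaussian vectors and
$O(N^2\Lambda^7)$ operations.
\end{theorem}

A variogram has $N^2$ entries, so the number of operations is nearly linear in the
size of the input. If $W$ is generated from a dense Cholesky factor, the total cost is
within a polylogarithmic factor of that of one Gaussian vector. On grids, where $W$ is
often much cheaper, the number of operations can be reduced as well.

\begin{theorem}\label{thm:grid}
Let the $N$ sites form a regular grid indexed by
$\prod_{l=1}^d\{0,\dots,n_l-1\}$, with arbitrary mesh, and let $\gamma_{jk}$ depend on
$j-k$ only. For every $r\in[1,\infty]$, an exact sample from $S_r/\theta_r$ can be
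generated without precomputation with $O_d(\Lambda^{7+d})$ Gaussian vectors and
$O_d(N\Lambda^{7+2d})$ operations.
\end{theorem}

Thus, whenever the Gaussian field can be simulated on the grid in nearly linear time,
so can the Brown--Resnick Pareto process.

For general sites, the quadratic part of the work needs to be done only once. In
Section~\ref{sec:cells} we define numbers $m_1,\dots,m_N\in(0,1]$ which depend on
$\gamma$ and $r$ only. A vector $q\in(0,1]^N$ is called a \emph{table}. It is
\emph{valid} if $q_k\ge m_k$ for all $k$, and \emph{good} if in addition
$\sum_kq_k\le224\,\theta_r$.

\begin{theorem}\label{thm:table}
Consider any variogram on $N$ sites and any $r\in[1,\infty]$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Given a good table, independent exact samples from $S_r/\theta_r$ can be
generated with $O(\Lambda^6)$ Gaussian vectors and $O(N\Lambda^6)$ operations each.
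\item For $\delta\in(0,1)$, a table that is good with probability at least $1-\delta$
can be computed with $O(\Lambda^6\log(N/\delta))$ Gaussian vectors and
$O(N^2\Lambda^6\log(N/\delta))$ operations.
\item A good table can be computed deterministically in $\exp(O(\Lambda^6))$
operations, given the Gauss--Hermite rule with $2\lceil10\Lambda\rceil$ nodes.
\end{enumerate}
\end{theorem}

The probability $\delta$ in (b) is incurred once. If the table is good, all samples
drawn from it are exact, however many there are. Theorems~\ref{thm:general}
and~\ref{thm:grid} involve no failure probability at all.

\begin{corollary}\label{cor:maxstable}
Given a good table for $r=\infty$, the Brown--Resnick max-stable process $Z$ can be
simulated exactly with $O(\theta\Lambda^7)$ Gaussian vectors and
$O(N\theta\Lambda^7)$ operations. The value of $\theta$ need not be known.
\end{corollary}

\begin{remark}
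The expected number of functions that contribute to the maximum in \eqref{eq:Z} is
$\EE\max_j(V_j/Z_j)$, with $V$ independent of $Z$ \citep{osz18}. Evaluating at the
site where $V$ is largest and using $\EE(1/Z_j)=1$ shows that this is at least
$\theta$. So Corollary~\ref{cor:maxstable} uses only $O(\Lambda^7)$ Gaussian vectors
per extremal function.
\end{remark}

\section{The simulation algorithm}\label{sec:algorithm}

Write $W_j=\ip{a_j}{G}$ with $a_j\in\RR^N$, where $G$ has the standard normal law
$\cN$ on $\RR^N$. Then $\gamma_{jk}=|a_j-a_k|^2$, with $|\cdot|$ the Euclidean norm.
The letter $G$ always stands for a fresh draw from $\cN$.

The vectors $a_j$ serve the description only. A point $\xi\in\RR^N$ is stored as the
list $(\ip{a_i-a_1}{\xi})_{i\le N}$. For $\xi=G$ this list is $(W_i-W_1)_{i\le N}$ and
costs one Gaussian vector. For $\xi=a_j-a_k$ its entries are
$(\gamma_{ik}+\gamma_{1j}-\gamma_{ij}-\gamma_{1k})/2$. All points below are linear
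combinations of these two kinds, and all functions of $\xi$ that the algorithm
evaluates can be computed from the list in $O(N)$ operations.

\subsection{Soft maxima -- the general idea}\label{sec:cells}

Splitting $S_\infty$ according to the site of the maximum gives Gaussian measures
restricted to polyhedra, which can be very thin. Instead, we assign each realization
to site $k$ with weight $V_k^p/\sum_jV_j^p$. The choice $p=1$ underlies the method of
\citet{dm15}, and $p=\infty$ that of \citet{hd19}. We take
\[
p=\min(r,\Lambda),\qquad L=4p\sqrt\Lambda .
\]
For each $k$ let $J_k$ be a set of sites with
$k\in J_k\subset\{j:\gamma_{jk}\le16\Lambda\}$. Except in the proof of
Theorem~\ref{thm:grid} we use the \emph{default choice}
$J_k=\{j:\gamma_{jk}\le16\Lambda\}$. Define the vector $U^{(k)}(\xi)$, the potential
$F_k$ and the mass $m_k$ of \emph{cell} $k$ by
\begin{gather*}
U^{(k)}_j(\xi)=\exp\big(\ip{a_j-a_k}{\xi}-\gamma_{jk}/2\big),\qquad j=1,\dots,N,\\
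F_k(\xi)=\Big(1-\frac1p\Big)\log\sum_{j\in J_k}U^{(k)}_j(\xi)^p,\qquad
m_k=\EE\,e^{-F_k(G)}.
\end{gather*}
Further, set $b_{kj}=p(a_j-a_k)$ and $[\xi]_k=\max_{j\in J_k}|\ip{b_{kj}}{\xi}|$. The
function $F_k$ is smooth and convex, and it is non-negative because $U^{(k)}_k=1$.
Since $|b_{kj}|\le L$ for $j\in J_k$,
\begin{equation}\label{eq:lip}
|F_k(\xi+v)-F_k(\xi)|\le[v]_k\le L|v|.
\end{equation}

\begin{proposition}\label{prop:cells}
Let $\alpha_k(\xi)=e^{F_k(\xi)}\|U^{(k)}(\xi)\|_r/\|U^{(k)}(\xi)\|_p^p$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item We have $0<\alpha_k\le1$ and
\[
S_r(A)=\sum_{k=1}^N\int\one\bigg\{\frac{U^{(k)}(\xi)}{\|U^{(k)}(\xi)\|_r}\in A\bigg\}
\,\alpha_k(\xi)\,e^{-F_k(\xi)}\,\cN(\dd\xi).
\]
In particular, $\sum_km_k\ge\theta_r\ge1$.
\item For every set $C$ of sites,
\[
\sum_{k\in C}\EE\bigg\{\sum_{j\in C:\,\gamma_{jk}\le16\Lambda}U^{(k)}_j(G)^p
\bigg\}^{1/p-1}\le7\theta_r .
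\]
In particular, $\sum_km_k\le7\theta_r$ for the default choice.
\end{enumerate}
\end{proposition}

It therefore suffices to sample from the mixture of the log-concave measures
$e^{-F_k}\cN$. Two difficulties remain. The masses $m_k$ are unknown and typically
small, and a Markov chain gives only approximate samples.

\subsection{Annealing within a cell}\label{sec:annealing}

Fix $k$ and omit it from the notation in this subsection. For $t\in[0,1]$ let $\mu_t$
be the probability measure proportional to $e^{-tF}\cN$. Put $s=1/L$ and
$\rho=\sqrt{1-s^2}$. The Markov kernel $R_t$ moves from $\xi$ to $z+sg$, where
\begin{equation}\label{eq:kernel}
z=\rho^2\xi+\rho sG,\qquad
\PP(g\in\dd v\mid z)\propto e^{-tF(z+sv)}\,\cN(\dd v).
\end{equation}

\begin{algorithm}[One step of $R_t$ from $\xi$]\label{alg:step}\leavevmode
\begin{enumerate}[itemsep=0pt]
\item Set $z=\rho^2\xi+\rho sG$ and $\lambda=t(1-1/p)$. Let $(\pi_j)_{j\in J}$ be the
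probability vector proportional to $U_j(z)^p$.
\item Draw $j\in J$ with probability proportional to
$\pi_j\exp(\lambda^2s^2|b_j|^2/2)$ and set $g=G-\lambda sb_j$.
\item Return $z+sg$ with probability
$\big(\sum_i\pi_ie^{s\ip{b_i}{g}}\big)^{-\lambda}\big/\sum_i\pi_ie^{-\lambda s\ip{b_i}{g}}$.
Otherwise go back to 2.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:step}
The kernel $R_t$ is reversible with respect to $\mu_t$. Algorithm~\ref{alg:step}
samples exactly from $R_t(\xi,\cdot)$, and for every $z$ each proposal is accepted
with probability at least $1/e$.
\end{proposition}

Let $n=\lceil L^4\rceil=O(\Lambda^6)$ and $t_i=\min(i/n,1)$ for $i=0,\dots,3n$. A
\emph{forward run} draws $\xi_0\sim\cN$ and then
$\xi_i\sim R_{t_i}(\xi_{i-1},\cdot)$ for $i=1,\dots,3n$. A \emph{backward run} from
$\xi$ sets $\xi_{3n}=\xi$ and draws $\xi_{i-1}\sim R_{t_i}(\xi_i,\cdot)$ for
$i=3n,\dots,1$. We write $\Ef$ and $\Eb_\xi$ for the corresponding expectations. In
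both cases the \emph{weight} of the run is
\[
w=\exp\bigg(-\frac1n\sum_{i=0}^{n-1}F(\xi_i)\bigg)\in(0,1].
\]
By Proposition~\ref{prop:step}, a run costs $O(n)$ Gaussian vectors and $O(Nn)$
operations, whatever its starting point.

\begin{proposition}\label{prop:annealing}\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every non-negative measurable function $\Psi$ of the path,
\[
\Ef(w\Psi)=\int\Eb_\xi(\Psi)\,e^{-F(\xi)}\,\cN(\dd\xi).
\]
\item $\Ef(w)=m$ and $\Ef\min(1,w/m)\ge1/4$.
\item $\Eb_\xi\min(1,m/w)\ge1/4$ for every $\xi$ with $[\xi]\le L^2$.
\end{enumerate}
\end{proposition}

Part (a) is the standard path identity, and part (b) will be used to estimate $m$.
Part (c) is the key estimate. It places no restriction on the Euclidean norm of $\xi$,
which the algorithm cannot observe.

\subsection{Removing the bias}\label{sec:bias}

The law of the end point of a forward run is unknown. After a suitable rejection step,
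however, its density relative to the target is proportional to the success probability
of a coin that can be flipped by a backward run. The following known Bernoulli factory
divides by this probability.

\begin{lemma}[\citealp{ldl14,huber16}]\label{lem:factory}
There is an algorithm which, given independent flips of a coin with unknown success
probability $\psi\ge1/8$, returns a Bernoulli variable with mean $1/(16\psi)$. Its
expected number of flips is bounded by a universal constant.
\end{lemma}

To treat all our theorems together, we allow the table to be random. Suppose that we
can draw independent tables $q$ from some distribution with
\begin{equation}\label{eq:T}
\PP(q\text{ is valid})\ge1-\frac1{2N}.
\end{equation}
Fix a number $Q_0\in[1,N]$ and write
\[
Q(q)=\max\Big(Q_0,\sum\nolimits_kq_k\Big)\in[1,N],\qquad\kappa=\EE\{1/Q(q)\}.
\]
A fixed valid table is a special case. There we take $Q_0=\sum_kq_k$, so that
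$\kappa=1/Q_0$.

\begin{algorithm}[The coin at $(k,\xi)$]\label{alg:coin}\leavevmode
\begin{enumerate}[itemsep=0pt]
\item Draw tables $q$, accepting each with probability $Q_0/Q(q)$, until one is
accepted.
\item Perform a backward run from $\xi$ in cell $k$, with weight $w$. Report a success
with probability $\min(1,q_k/w)$.
\end{enumerate}
\end{algorithm}

Denote the success probability of this coin by $\psi_k(\xi)$. Points with
$[\xi]_k>L^2$ are not covered by Proposition~\ref{prop:annealing}(c). We propose them
separately from a mixture of shifted Gaussian laws, with density
\[
f_k(\xi)=\frac1{2N^2}\sum_{j\in J_k}\sum_{\epsilon=\pm1}
\exp\big(\epsilon\ip{b_{kj}}{\xi}-|b_{kj}|^2/2\big)
\]
with respect to $\cN$. Below, ``continue with probability $x$'' means that the trial
fails with probability $1-x$.

\begin{algorithm}[One trial]\label{alg:trial}\leavevmode
\begin{enumerate}[itemsep=1pt]
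\item Draw a table $q$. Perform either step 2 or step 3, each with probability $1/2$,
and then step 4.
\item \emph{Bulk.}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Choose $k$ with probability $q_k/Q(q)$, and fail with the remaining probability.
\item Perform a forward run in cell $k$, with end point $\xi$ and weight $w$. Continue
with probability $\min(1,w/q_k)$.
\item Fail if $[\xi]_k>L^2$. Otherwise continue with probability $1/(16\psi_k(\xi))$,
using Lemma~\ref{lem:factory} and Algorithm~\ref{alg:coin}.
\end{enumerate}
\item \emph{Tail.}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Continue with probability $1/(16Q(q))$.
\item Draw $k,j\in\{1,\dots,N\}$ and $\epsilon\in\{-1,1\}$ independently and
uniformly. Fail if $j\notin J_k$. Set $\xi=G+\epsilon b_{kj}$.
\item Fail if $[\xi]_k\le L^2$. Otherwise continue with probability
$e^{-F_k(\xi)}/f_k(\xi)$.
\end{enumerate}
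\item Continue with probability $\alpha_k(\xi)$ and return
$U^{(k)}(\xi)/\|U^{(k)}(\xi)\|_r$.
\end{enumerate}
\end{algorithm}

The sampler repeats independent trials until one of them returns a value.

\section{Properties of the algorithm}\label{sec:properties}

\subsection{Accuracy}

\begin{proposition}\label{prop:exact}
Assume \eqref{eq:T}. Then Algorithm~\ref{alg:trial} is well defined, that is,
$\psi_k(\xi)\ge1/8$ in step 2(iii) and $e^{-F_k(\xi)}\le f_k(\xi)$ in step 3(iii).
Moreover,
\[
\PP(\text{the trial returns a value in }A)=\frac{\kappa}{32}\,S_r(A).
\]
Hence the first value returned has law $S_r/\theta_r$.
\end{proposition}

A random table may thus be invalid with positive probability without causing any bias.
The choice of $Q_0$ affects only the cost.

\subsection{Efficiency}

\begin{proposition}\label{prop:cost}
Assume \eqref{eq:T}. The expected number of trials is $32/(\kappa\theta_r)$. On
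average, one trial draws $O(1/(Q_0\kappa))$ tables and uses, apart from these, $O(n)$
Gaussian vectors and $O(Nn)$ operations.
\end{proposition}

It remains to produce tables. We estimate all masses from the same Gaussian vectors.
The estimates are then dependent, which does no harm.

\begin{proposition}\label{prop:tables}
Let $\delta\in(0,1)$, and suppose that the cells are divided into $T$ known classes
such that $m_k$ is constant on each class (possibly $T=N$). With
$O(n\log(N/\delta))$ Gaussian vectors and $O(TNn\log(N/\delta))$ operations one can
compute a table such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:tight}
m_k\le q_k\le32\,m_k\qquad\text{for all }k.
\end{equation}
\end{proposition}

\section{Discussion}\label{sec:discussion}

Exact samples of the sup-normalized spectral process cost only polylogarithmically
many Gaussian vectors, for every Brown--Resnick model. The same holds for the Pareto
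processes of all $\ell_r$-norms, $r\ge1$. The reason is convexity. A normalized
spectral process may have many modes, but given a soft version of the site of its
maximum it is dominated by a log-concave measure, and the total mass of these measures
exceeds $\theta_r$ by a bounded factor only.

These are complexity results. The constants and the powers of $\log N$ have not been
optimized, and a run has about $768\,p^4\log^2N$ steps. With this tuning the algorithm
will not beat the established methods at the sample sizes of current applications, and
we make no claim about its numerical performance.

Three questions remain open here. First, we do not know whether $\log N$ can be
replaced by $1+\log\theta$ in the number of Gaussian vectors. Second,
Corollary~\ref{cor:maxstable} needs a valid table, because the scale of $Z$ is
obtained from the known constant $\kappa$. Without one, threshold stopping based on
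Theorem~\ref{thm:general} or~\ref{thm:grid} gives exact samples of $Z/\theta$ only.
Third, to remove the factor $\theta$ from Corollary~\ref{cor:maxstable} one would have
to avoid generating each extremal function on all sites.

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem[Brascamp and Lieb(1976)]{bl76} Brascamp, H.\,J. and Lieb, E.\,H. (1976). On
extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including
inequalities for log concave functions, and with an application to the diffusion
equation. \emph{J. Funct. Anal.} 22, 366--389.
\bibitem[Burda et al.(2015)]{bgs15} Burda, Y., Grosse, R.\,B. and Salakhutdinov, R.
(2015). Accurate and conservative estimates of MRF log-likelihood using reverse
annealing. \emph{AISTATS}. arXiv:1412.8566.
\bibitem[Chen et al.(2022)]{ccsw22} Chen, Y., Chewi, S., Salim, A. and Wibisono, A.
(2022). Improved analysis for a proximal algorithm for sampling. \emph{COLT}.
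arXiv:2202.06386.
\bibitem[Crooks(2000)]{crooks00} Crooks, G.\,E. (2000). Path-ensemble averages in
systems driven far from equilibrium. \emph{Phys. Rev. E} 61, 2361--2366.
\bibitem[de Fondeville and Davison(2018)]{dfd18} de Fondeville, R. and Davison, A.\,C.
(2018). High-dimensional peaks-over-threshold inference. \emph{Biometrika} 105,
575--592.
\bibitem[de Haan(1984)]{dh84} de Haan, L. (1984). A spectral representation for
max-stable processes. \emph{Ann. Probab.} 12, 1194--1204.
\bibitem[Dieker and Mikosch(2015)]{dm15} Dieker, A.\,B. and Mikosch, T. (2015). Exact
simulation of Brown--Resnick random fields at a finite number of locations.
\emph{Extremes} 18, 301--314.
\bibitem[Dombry et al.(2016)]{deo16} Dombry, C., Engelke, S. and Oesting, M. (2016).
Exact simulation of max-stable processes. \emph{Biometrika} 103, 303--317.
\bibitem[Dombry and Ribatet(2015)]{dr15} Dombry, C. and Ribatet, M. (2015). Functional
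regular variations, Pareto processes and peaks over threshold. \emph{Stat. Interface}
8, 9--17.
\bibitem[Dughmi et al.(2017)]{dhkn17} Dughmi, S., Hartline, J.\,D., Kleinberg, R. and
Niazadeh, R. (2017). Bernoulli factories and black-box reductions in mechanism design.
\emph{STOC}.
\bibitem[Ferreira and de Haan(2014)]{fdh14} Ferreira, A. and de Haan, L. (2014). The
generalized Pareto process; with a view towards application and simulation.
\emph{Bernoulli} 20, 1717--1737.
\bibitem[Gopi et al.(2022)]{gll22} Gopi, S., Lee, Y.\,T. and Liu, D. (2022). Private
convex optimization via exponential mechanism. \emph{COLT}.
\bibitem[Guo et al.(2025)]{gtc25} Guo, W., Tao, M. and Chen, Y. (2025). Complexity
analysis of normalizing constant estimation: from Jarzynski equality to annealed
importance sampling and beyond. arXiv:2502.04575.
\bibitem[Ho and Dombry(2019)]{hd19} Ho, Z.\,W.\,O. and Dombry, C. (2019). Simple
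models for multivariate regular variation and the H\"usler--Reiss Pareto distribution.
\emph{J. Multivariate Anal.} 173, 525--550.
\bibitem[Huber(2016)]{huber16} Huber, M. (2016). Nearly optimal Bernoulli factories
for linear functions. \emph{Combin. Probab. Comput.} 25, 577--591.
\bibitem[Jarzynski(1997)]{jarzynski97} Jarzynski, C. (1997). Nonequilibrium equality
for free energy differences. \emph{Phys. Rev. Lett.} 78, 2690--2693.
\bibitem[Kabluchko et al.(2009)]{ksdh09} Kabluchko, Z., Schlather, M. and de Haan, L.
(2009). Stationary max-stable fields associated to negative definite functions.
\emph{Ann. Probab.} 37, 2042--2065.
\bibitem[Kane(2014)]{kane14} Kane, D.\,M. (2014). A pseudorandom generator for
polynomial threshold functions of Gaussian with subpolynomial seed length. \emph{IEEE
Conference on Computational Complexity}.
\bibitem[Lee et al.(2014)]{ldl14} Lee, A., Doucet, A. and {\L}atuszy\'nski, K. (2014).
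Perfect simulation using atomic regeneration with application to sequential Monte
Carlo. arXiv:1407.5770.
\bibitem[Lee et al.(2021)]{lst21} Lee, Y.\,T., Shen, R. and Tian, K. (2021).
Structured logconcave sampling with a restricted Gaussian oracle. \emph{COLT}.
\bibitem[Liu et al.(2019)]{lbdm19} Liu, Z., Blanchet, J.\,H., Dieker, A.\,B. and
Mikosch, T. (2019). On logarithmically optimal exact simulation of max-stable and
related random fields on a compact set. \emph{Bernoulli} 25, 2949--2981.
arXiv:1609.06001.
\bibitem[Neal(2001)]{neal01} Neal, R.\,M. (2001). Annealed importance sampling.
\emph{Stat. Comput.} 11, 125--139.
\bibitem[Oesting et al.(2019)]{oss19} Oesting, M., Schlather, M. and Schillings, C.
(2019). Sampling sup-normalized spectral functions for Brown--Resnick processes.
\emph{Stat} 8, e228.
\bibitem[Oesting et al.(2018)]{osz18} Oesting, M., Schlather, M. and Zhou, C. (2018).
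Exact and fast simulation of max-stable processes on a compact set using the
normalized spectral representation. \emph{Bernoulli} 24, 1497--1530.
\bibitem[Oesting and Strokorb(2022)]{os22} Oesting, M. and Strokorb, K. (2022). A
comparative tour through the simulation algorithms for max-stable processes.
\emph{Statist. Sci.} 37, 42--63. arXiv:1809.09042.
\bibitem[Schlather(2002)]{schlather02} Schlather, M. (2002). Models for stationary
max-stable random fields. \emph{Extremes} 5, 33--44.
\bibitem[Vence-Nogueira(2026)]{vn26} Vence-Nogueira, R. (2026). The dimension-free
query complexity of exact Gaussian tilting. arXiv:2612.35381.
\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

We repeatedly compare two probability measures $\nu_0\propto e^{-\phi_0}$ and
$\nu_1\propto e^{-\phi_1}$ on $\RR^N$ whose smooth potentials both have Hessian at
least $cI$, where $c>0$. For $\nu_u\propto e^{-(1-u)\phi_0-u\phi_1}$ we have
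$\frac{\dd}{\dd u}\nu_u(h)=-\Cov_{\nu_u}(h,\phi_1-\phi_0)$. The inequality of
\citet{bl76} gives $\Var_{\nu_u}(h)\le\Lip(h)^2/c$, where $\Lip$ is the Euclidean
Lipschitz constant. By the Cauchy--Schwarz inequality,
\begin{align}
|\nu_1(h)-\nu_0(h)|&\le\Lip(h)\,\Lip(\phi_1-\phi_0)/c,\label{eq:pert1}\\
|\nu_1(h)-\nu_0(h)|&\le\tfrac12\sup|\phi_1-\phi_0|\qquad\text{if }0\le h\le1.
\label{eq:pert2}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Tilting $\cN$ by $V_k$ shifts $G$ by $a_k$. Hence, for every non-negative function $h$
that is homogeneous of degree zero,
\begin{equation}\label{eq:tilt}
\EE\{V_k\,h(V)\}=\EE\,h\big(U^{(k)}(G)\big).
\end{equation}

(a) Insert $1=\sum_kV_k^p/\|V\|_p^p$ in \eqref{eq:S} and apply \eqref{eq:tilt} with
$h(v)=\|v\|_rv_k^{p-1}\|v\|_p^{-p}\,\one\{v/\|v\|_r\in A\}$. As $U^{(k)}_k=1$, this is
the stated formula. Since $e^{F_k}\le\|U^{(k)}\|_p^{p-1}$ and $p\le r$, we have
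$\alpha_k\le\|U^{(k)}\|_r/\|U^{(k)}\|_p\le1$.

(b) Fix $k\in C$ and write $U=U^{(k)}(G)$. Let $\Sigma_k=\sum_{j\in C}U_j^p$, and let
$\Sigma_k'\ge1$ be the part of this sum with $\gamma_{jk}\le16\Lambda$. For the other
$j$ we have $\EE U_j^{1/2}=e^{-\gamma_{jk}/8}\le N^{-2}$. So, except on an event of
probability at most $1/N$, the corresponding $U_j^{1/2}$ sum to at most one. Then so
do the $U_j^p$, and $\Sigma_k\le2\Sigma_k'$. Therefore
\[
\EE(\Sigma_k')^{1/p-1}\le2\,\EE\,\Sigma_k^{1/p-1}+1/N.
\]
Let $V_C$ be the restriction of $V$ to $C$. By \eqref{eq:tilt},
\[
\sum_{k\in C}\EE\,\Sigma_k^{1/p-1}=\sum_{k\in C}\EE\big\{V_k^p\|V_C\|_p^{1-p}\big\}
=\EE\|V_C\|_p\le N^{1/p-1/r}\theta_r\le e\,\theta_r,
\]
because $p=r$ or $p=\log N$. The sum in (b) is thus at most
$2e\theta_r+1\le7\theta_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $\xi\sim\mu_t$ and $\eta=\rho\xi+sG$. The conditional density of $\xi$ given
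$\eta$ is proportional to $\exp(-tF(y)-|y-z|^2/(2s^2))$ with $z=\rho\eta$. This is
also the conditional density of $z+sg$ in \eqref{eq:kernel}. The old and the new state
are therefore independent and identically distributed given $\eta$, which proves
reversibility.

By Jensen's inequality for the convex function $x\mapsto x^{-\lambda}$,
\[
e^{-t(F(z+sg)-F(z))}=\Big(\sum\nolimits_i\pi_ie^{s\ip{b_i}{g}}\Big)^{-\lambda}
\le\sum\nolimits_i\pi_ie^{-\lambda s\ip{b_i}{g}}.
\]
The right-hand side is proportional to the $\cN$-density of the proposal in step 2, so
the algorithm is a valid rejection sampler. As $s|b_i|\le1$ and $0\le\lambda\le1$, the
right-hand side has $\cN$-integral at most $e^{1/2}$. By Jensen's inequality again,
the left-hand side has integral at least
$(\sum_i\pi_ie^{s^2|b_i|^2/2})^{-\lambda}\ge e^{-1/2}$. The acceptance probability is
the ratio of these integrals.
\end{proof}

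\begin{proof}[Proof of Proposition~\ref{prop:annealing}]
(a) Put $\Delta_i=t_i-t_{i-1}$, so that
$w=\prod_{i=1}^{3n}e^{-\Delta_iF(\xi_{i-1})}$. By reversibility,
\[
e^{-t_{i-1}F(\xi_{i-1})}\cN(\dd\xi_{i-1})\;e^{-\Delta_iF(\xi_{i-1})}
R_{t_i}(\xi_{i-1},\dd\xi_i)
=e^{-t_iF(\xi_i)}\cN(\dd\xi_i)\,R_{t_i}(\xi_i,\dd\xi_{i-1}).
\]
Applying this for $i=1,\dots,3n$ in turn proves (a).

For (b) and (c) we first record two smoothing properties of $R_t$. For a function $h$
let $\Lip_*(h)$ be its Lipschitz constant with respect to the seminorm $[\cdot]$. Then
\begin{align}
\Lip(R_th)&\le\rho^2\Lip(h),\label{eq:contr1}\\
\Lip_*(R_th)&\le\rho^2\big(\Lip_*(h)+\tfrac12\big)\qquad\text{if }0\le h\le1.
\label{eq:contr2}
\end{align}
Indeed, $R_th(\xi)=\EE\,\bar h(\rho^2\xi+\rho sG)$, where
$\bar h(z)=\EE\{h(z+sg)\mid z\}$. The potentials $tF(y)+|y-z|^2/(2s^2)$ have Hessian
at least $s^{-2}I$, and replacing $z$ by $z+v$ adds an affine function with Lipschitz
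constant $|v|/s^2$. So \eqref{eq:pert1} gives $\Lip(\bar h)\le\Lip(h)$, which proves
\eqref{eq:contr1}. The same replacement changes $h(z+sg)$, for fixed $g$, by at most
$\Lip_*(h)[v]$. By \eqref{eq:lip} it changes the potential $tF(z+sg)+|g|^2/2$ of $g$
by at most $[v]$. So \eqref{eq:pert2} gives $\Lip_*(\bar h)\le\Lip_*(h)+1/2$, which
proves \eqref{eq:contr2}.

(b) Taking $\Psi=1$ in (a) gives $\Ef(w)=m$. Let $\EE^*$ refer to a backward run
started from $\xi_{3n}\sim\mu_1$. Then (a) reads $\Ef(w\Psi)=m\,\EE^*(\Psi)$. In
particular,
\begin{equation}\label{eq:star}
\EE^*(m/w)=1,\qquad\Ef\min(1,w/m)=\EE^*\min(1,m/w).
\end{equation}
Let $e_i$ be the $1$-Wasserstein distance between $\mu_{t_i}$ and the law of $\xi_i$
under $\EE^*$. We have $e_n=0$. By \eqref{eq:pert1} with $c=1$, the distance between
$\mu_{t_i}$ and $\mu_{t_{i-1}}$ is at most $L/n$. Together with \eqref{eq:contr1} and
Kantorovich duality this gives $e_{i-1}\le\rho^2e_i+L/n$. Hence
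$e_i\le L/(ns^2)=L^3/n$ for all $i\le n$.

The function $t\mapsto\mu_t(F)$ has derivative $-\Var_{\mu_t}(F)\le0$, and its
integral over $[0,1]$ is $-\log m$. Therefore
\[
\EE^*(-\log w)\ge\frac1n\sum_{i=0}^{n-1}\big(\mu_{t_i}(F)-Le_i\big)
\ge-\log m-\frac{L^4}{n}\ge-\log m-1.
\]
Moreover, $(\log x)_+\le x/e$ and \eqref{eq:star} give
$\EE^*(\log(m/w))_+\le1/e$. It follows that $\EE^*(\log(w/m))_+\le1+1/e$, and by
Jensen's inequality
\begin{equation}\label{eq:stationary}
\EE^*\min(1,m/w)\ge e^{-1-1/e}>0.254.
\end{equation}
In view of \eqref{eq:star} this proves (b).

(c) Define functions on $\RR^N\times\RR$ by $h_0(\xi,y)=\min(1,me^y)$ and
\[
h_i(\xi,y)=\int h_{i-1}\big(\xi',y+\Delta_iF(\xi')\big)\,R_{t_i}(\xi,\dd\xi'),
\qquad i=1,\dots,3n.
\]
All $h_i$ take values in $[0,1]$ and are $1$-Lipschitz in $y$. With
$H_i=h_i(\cdot,0)$ we have $H_{3n}(\xi)=\Eb_\xi\min(1,m/w)$, and $H_i=R_1H_{i-1}$ for
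$i>n$. In particular $\mu_1(H_{2n})=\mu_1(H_{3n})>0.254$ by \eqref{eq:stationary}.

Let $A_i=\sup_y\Lip(h_i(\cdot,y))$ and $B_i=\sup_y\Lip_*(h_i(\cdot,y))$. Then
$A_0=B_0=0$, and \eqref{eq:lip}, \eqref{eq:contr1} and \eqref{eq:contr2} give
\[
A_i\le\rho^2(A_{i-1}+\Delta_iL),\qquad
B_i\le\rho^2\big(B_{i-1}+\Delta_i+\tfrac12\big)\le\rho^2(B_{i-1}+1).
\]
Since $\rho^{2n}\le e^{-n/L^2}\le e^{-L^2}$, we obtain
\begin{equation}\label{eq:AB}
A_n\le L,\qquad A_{2n}\le Le^{-L^2},\qquad B_{2n}\le\rho^2/s^2\le L^2.
\end{equation}

Now let $[\xi]\le L^2$, and let $X$ be the state after $n$ steps of $R_1$ from $\xi$,
so that $H_{3n}(\xi)=\EE H_{2n}(X)$. Each step multiplies the state by $\rho^2$ and
adds $s(\rho G+g)$. Comparing the law of $g$ given $z$ with $\cN$ by \eqref{eq:pert1}
gives $\EE(|g|\mid z)\le\sqrt N+sL=\sqrt N+1$. Hence
\[
X=\rho^{2n}\xi+u,\qquad\EE|u|\le\frac{s(2\sqrt N+1)}{1-\rho^2}=L(2\sqrt N+1).
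\]
In the same way $\mu_1(|\cdot|)\le\sqrt N+L$. As $L\ge4$ and $N\ge3$, these two bounds
add up to at most $4L\sqrt N$. We remove the term $\rho^{2n}\xi$ by means of $B_{2n}$,
and then compare $u$ with a draw from $\mu_1$ by means of $A_{2n}$. By \eqref{eq:AB},
\[
|H_{3n}(\xi)-\mu_1(H_{2n})|\le B_{2n}\rho^{2n}[\xi]+4L\sqrt N\,A_{2n}
\le\big(L^4+4L^2\sqrt N\big)e^{-L^2}.
\]
Finally, $L^2\ge16\Lambda\ge16$, so $\sqrt N\le e^{L^2/32}$ and the right-hand side is
less than $10^{-3}$. Thus $H_{3n}(\xi)\ge1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factory}]
We recall the argument of \citet{ldl14}. For given $C>1$ and $\varepsilon\in(0,1)$,
the algorithm of \citet{huber16} turns a coin with unknown success probability $x$,
where $Cx\le1-\varepsilon$, into one with success probability $Cx$. It uses at most
$9.5\,C/\varepsilon$ flips on average. Apply it with $x=1-\psi$, $C=16/15$ and
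$\varepsilon=1/15$. Draw $M\ge0$ with $\PP(M=i)=\frac1{16}(\frac{15}{16})^i$, and
return one if $M$ flips of the new coin all succeed. This has probability
$\frac1{16}\sum_{i\ge0}(1-\psi)^i=1/(16\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The table accepted in Algorithm~\ref{alg:coin} has density $1/(\kappa Q(q))$ with
respect to the original law of the tables. Hence
\begin{equation}\label{eq:psi}
\psi_k(\xi)=\frac1\kappa\,\EE\Big\{\frac1{Q(q)}\,\Eb_\xi\min(1,q_k/w)\Big\}.
\end{equation}
This density is at most $N$, so by \eqref{eq:T} the accepted table is valid with
probability at least $1/2$. Proposition~\ref{prop:annealing}(c) now gives
$\psi_k(\xi)\ge1/8$ whenever $[\xi]_k\le L^2$. If $[\xi]_k>L^2$, then
$f_k(\xi)\ge e^{L^2/2}/(2N^2)\ge N^6/2\ge1\ge e^{-F_k(\xi)}$. So the algorithm is well
defined.

Suppose that step 2 is chosen. The probability of passing 2(ii) with label $k$ and
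$\xi\in B$ is
\[
\EE\Big\{\frac{q_k}{Q(q)}\,\Ef\big(\min(1,w/q_k)\one_B(\xi_{3n})\big)\Big\}
=\EE\Big\{\frac1{Q(q)}\,\Ef\big(w\min(1,q_k/w)\one_B(\xi_{3n})\big)\Big\}.
\]
By Proposition~\ref{prop:annealing}(a) and \eqref{eq:psi}, this equals
$\kappa\int_B\psi_ke^{-F_k}\,\dd\cN$. After 2(iii), the pair $(k,\xi)$ therefore has
the sub-probability law $(\kappa/16)\,e^{-F_k}\cN$ restricted to
$\{[\xi]_k\le L^2\}$.

Suppose that step 3 is chosen. Step 3(i) is passed with probability $\kappa/16$, and
3(ii) produces $(k,\xi)$ with the sub-probability law $f_k\cN$. After 3(iii) we obtain
$(\kappa/16)\,e^{-F_k}\cN$ restricted to $\{[\xi]_k>L^2\}$.

Altogether, step 4 is entered with the law $(\kappa/32)\,e^{-F_k}\cN$, and
Proposition~\ref{prop:cells}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
A trial succeeds with probability $\kappa\theta_r/32$. It draws one table, performs at
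most one forward run, and flips $O(1)$ coins on average by Lemma~\ref{lem:factory}.
Each coin needs one backward run and on average $1/(Q_0\kappa)\ge1$ tables. These
costs are bounded uniformly in $(k,\xi)$. Every loop repeats independent and
identically distributed blocks up to a stopping time, so Wald's identity applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tables}]
Choose one cell $k$ from each class and let $\bar w$ be the mean weight of $45$
independent forward runs in it. By Proposition~\ref{prop:annealing}(b) and Markov's
inequality, $\PP(\bar w>4m_k)\le1/4$. Hoeffding's inequality for the variables
$\min(1,w/m_k)$ gives $\PP(\bar w<m_k/8)\le e^{-90/64}\le1/4$. Let $\ell$ be the least
odd integer with $\ell\ge8\log(2N/\delta)$, and let $\hat m_k$ be the median of $\ell$
independent copies of $\bar w$. By Hoeffding's inequality,
$m_k/8\le\hat m_k\le4m_k$ except with probability $2e^{-\ell/8}\le\delta/N$. Use
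$q_k=\min(1,8\hat m_k)$ for the whole class. Since $m_k\le1$, a union bound gives
\eqref{eq:tight}. The number of operations is $O(TN\ell n)$.

The union bound needs no independence between cells. We therefore let all cells read
the same sequence of Gaussian vectors from its beginning. The number $D_k$ of vectors
read by cell $k$ is a sum of $O(\ell n)$ terms. By Proposition~\ref{prop:step}, each
term is stochastically dominated, given the past, by one plus a geometric variable
with success probability $1/e$. As $(1-1/e)e^{1/4}<1$, we get
$\EE e^{D_k/4}\le e^{O(\ell n)}$. Hence
$\EE\max_kD_k\le4\log\sum_k\EE e^{D_k/4}=O(\ell n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:grid}]
Draw tables by Proposition~\ref{prop:tables} with $\delta=N^{-2}$, so that
\eqref{eq:T} holds. One table costs $O(\Lambda^7)$ Gaussian vectors and
$O(TN\Lambda^7)$ operations. First draw a pilot table $q^0$ and set
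$Q_0=\max(1,\sum_kq^0_k)$. Then repeat Algorithm~\ref{alg:trial} with fresh tables. By
Proposition~\ref{prop:exact}, the result has law $S_r/\theta_r$ for every value of
$Q_0$.

Put $\bar m=\sum_km_k\ge\theta_r$. If the pilot satisfies \eqref{eq:tight}, then
$\bar m\le Q_0\le32\bar m$ and $\kappa\ge(1-\delta)/(32\bar m)$. By
Proposition~\ref{prop:cost} there are then $O(\bar m/\theta_r)$ trials with $O(1)$
tables each. The opposite case has probability at most $N^{-2}$. There $\kappa\ge1/N$
and $Q_0\ge1$ give $O(N)$ trials with $O(N)$ tables each. The total cost is thus
\begin{equation}\label{eq:total}
O(\Lambda^7\,\bar m/\theta_r)\ \text{ Gaussian vectors and }\
O(TN\Lambda^7\,\bar m/\theta_r)\ \text{ operations.}
\end{equation}
With the default choice, $T=N$ and $\bar m\le7\theta_r$, this proves
Theorem~\ref{thm:general}.

On a grid, identify the sites with their indices in $\ZZ^d$. Let $u_l(k)$ be the
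largest of the numbers $1,2,4,\dots$ that does not exceed $\min(k_l+1,n_l-k_l)$, and
call $u(k)=(u_1(k),\dots,u_d(k))$ the type of $k$. There are
$T\le(1+\log_2N)^d$ types. With $B(u)=\{h\in\ZZ^d:|h_l|<u_l\text{ for all }l\}$, the
box $k+B(u(k))$ lies in the grid, and we choose
\[
J_k=\{j\in k+B(u(k)):\gamma_{jk}\le16\Lambda\}.
\]
By stationarity, the law of $(U^{(k)}_{k+h}(G))_h$, for $h$ in a fixed set, does not
depend on $k$. So $m_k=m(u(k))$ depends on the type only.

Fix a type $u$ that occurs and let $C=\prod_l\{0,\dots,u_l-1\}$, a subset of the grid.
At most $\prod_l(2u_l)=2^d|C|$ sites have type $u$. For each $k'\in C$ we have
$C-k'\subset B(u)$. Dropping terms from the sum that defines the potential can only
increase the mass, so by stationarity
\[
m(u)\le\EE\bigg\{\sum_{j\in C:\,\gamma_{jk'}\le16\Lambda}U^{(k')}_j(G)^p
\bigg\}^{1/p-1}.
\]
Summing over $k'\in C$, Proposition~\ref{prop:cells}(b) gives
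$|C|\,m(u)\le7\theta_r$. Hence $\bar m\le7\cdot2^d\,T\theta_r$, and \eqref{eq:total}
proves Theorem~\ref{thm:grid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}(a) and (b)]
For a fixed good table, $1/\kappa=Q_0\le224\,\theta_r$, and (a) follows from
Propositions~\ref{prop:exact} and~\ref{prop:cost}. A table satisfying \eqref{eq:tight}
is good because $32\sum_km_k\le224\,\theta_r$. So (b) follows from
Proposition~\ref{prop:tables}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maxstable}]
Take $r=\infty$ and $\tau=32\sum_kq_k=32/\kappa=O(\theta)$. Let $V'$ be $\tau$ times
the output of one trial, with $V'=0$ if the trial fails. By
Proposition~\ref{prop:exact}, for all $c_1,\dots,c_N>0$,
\[
\EE\max_jc_jV'_j=\int\max_jc_jy_j\,S_\infty(\dd y)=\EE\max_jc_jV_j.
\]
These expectations determine the distribution function of \eqref{eq:Z}, so $V'$ is a
spectral process for $Z$. It is bounded by the known number $\tau$, and threshold
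stopping is exact. The variables $1/Z_j$ are standard exponential, so
\[
\EE\{1/\min\nolimits_jZ_j\}\le\int_0^\infty\min(1,Ne^{-x})\,\dd x=1+\Lambda.
\]
By \eqref{eq:stopping} there are $O(\theta\Lambda)$ trials on average.
Proposition~\ref{prop:cost} and Wald's identity give the result.
\end{proof}

\section{Deterministic computation of a table}\label{app:deterministic}

We prove Theorem~\ref{thm:table}(c). It suffices to compute numbers $\hat m_k$ with
$|\hat m_k-m_k|\le1/N$. Then $q_k=\min(1,\hat m_k+1/N)$ is valid and
$\sum_kq_k\le7\theta_r+2$. We replace $G$ by a normalized sum of moment-matching
discrete vectors, an idea taken from \citet{kane14}. Suitable vectors $a_j$ are
obtained from $\gamma$ by a Cholesky factorization. Put $h=2\lceil10\Lambda\rceil$ and
$M=\lceil e^2L^2h\rceil=O(\Lambda^4)$.

First construct a random vector $X$ in $\RR^N$ with at most $\binom{N+h}{h}$ atoms
whose moments up to total degree $h$ agree with those of $G$. To do so, add one
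independent Gauss--Hermite coordinate at a time. After each addition, remove atoms by
linear elimination as in Carath\'eodory's theorem, keeping these moments fixed. This
takes $N^{O(h)}$ operations. For independent copies $X_1,\dots,X_M$ of $X$ and
$f=e^{-F_k}$, compute
\[
\hat m_k=\EE f\big(M^{-1/2}(X_1+\dots+X_M)\big)
\]
by enumeration. For all $k$ together this takes $N^{O(hM)}=\exp(O(\Lambda^6))$
operations.

With $\pi_j\propto U^{(k)}_j(\xi)^p$ on $J_k$, we have
$f(\xi+\zeta v)=f(\xi)\big(\sum_j\pi_je^{\zeta\ip{b_{kj}}{v}}\big)^{1/p-1}$. For
complex $\zeta$ with $|\zeta|\,[v]_k\le1$, the sum has real part at least
$e^{-1}\cos1>1/6$. So the expression is analytic there and has modulus at most $6$.
Cauchy's estimate gives $|\partial_v^hf(\xi)|\le6\,h!\,[v]_k^h$ for all $\xi$. The
Taylor polynomial of degree $h-1$ therefore approximates $f(\xi+v)$ to within
$6[v]_k^h$.

Since $h$ is even, both $\EE[X]_k^h$ and $\EE[G]_k^h$ are at most
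$\sum_{j\in J_k}\EE\ip{b_{kj}}{G}^h\le NL^hh^{h/2}$. Replace the $X_i$ by independent
standard normal vectors, one at a time. In each replacement the Taylor polynomials
have equal expectations, so
\[
|\hat m_k-m_k|\le12\,MN\,(L^2h/M)^{h/2}\le12\,MNe^{-h}\le12\,MN^{-19}.
\]
Finally, $L^2\le16\Lambda^3$ and $h\le22\Lambda$ give
$12M\le32000\,\Lambda^4\le N^{18}$ for $N\ge3$. Hence $|\hat m_k-m_k|\le1/N$. \qed

\end{document}
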